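\documentclass[a4paper]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\too}{\longrightarrow}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\TAF}{TAF}
\DeclareMathOperator{\TMF}{TMF}
\DeclareMathOperator{\tmf}{tmf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\HH}{H}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
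\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Exa}[Lem]{Example}

\title{Hecke relations for topological automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behrens and Lawson asked whether their Hecke operators on topological automorphic forms of height $n$ at a prime $p$ define an action of the Hecke algebra.
We show that the answer is yes for all Shimura data if and only if $n<p$, and that the spherical Hecke operators commute at every height.
For topological modular forms we prove the classical Hecke relations without inverting any auxiliary prime.
\end{abstract}

\maketitle

\subsection*{Introduction}
In \cite{BL} Behrens and Lawson attach $p$-complete $E_\infty$-rings $\TAF(K)$ of topological automorphic forms to unitary Shimura stacks of signature $(1,n-1)$.
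The level $K$ is a compact open subgroup of an adelic group $G$, and every double coset in $K\backslash G/K$ gives a stable cohomology operation on $\TAF(K)$.
In Section 11.2 of \textit{loc.~cit.}~they raise two questions:
\begin{itemize}
\item does the Mackey functor $K\mapsto\TAF(K)$ factor through the Hecke category, and
\item do the Hecke operators define a ring homomorphism from the Hecke algebra of $(G,K)$ to the ring of stable operations on $\TAF(K)$?
\end{itemize}
They give a positive answer under additional hypotheses (see \cite{BL}, Proposition 11.2.3) and leave the general case open.
For topological modular forms the Hecke relations were proved by Baker \cite{Ba} after inverting $6$.
Davies \cite{Da} constructs operators $T_m$ on $\TMF[1/m]$ and shows that operators with coprime indices commute.
His formula for a general product $T_mT_n$ requires inverting $\gcd(6,\varphi(mn))$, where $\varphi$ is Euler's function.

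In this note we answer the questions of Behrens and Lawson.
If $n<p$, both have a positive answer for every Shimura datum and every level (see Theorem \ref{small}).
If $n\geq p$, both have a negative answer for every Shimura datum whose simple algebra is split.
In fact, for a suitable level the first non-trivial relation of the spherical Hecke algebra fails at infinitely many primes, by an operation of infinite order (see Theorem \ref{large}).
One property of the spherical Hecke algebra does persist: the Hecke operators at a prime of hyperspecial level commute, with no condition on $n$ or $p$ (see Theorem \ref{commute}).

Let us explain where the difficulty lies.
The structure constants of the Hecke algebra are the cardinalities of certain finite sets.
These sets carry a group action, and the composite of two topological Hecke operators involves their classes in the Burnside ring.
We therefore have to decide how much of a finite $K$-set is remembered by $\pi_0\TAF(K)$.
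For $n<p$ only the cardinality is left.
This follows from a connectivity estimate and, if $n=p-1$, from the differentials of Hopkins and Miller.
For $n\geq p$ there is an ordinary point with an automorphism of order $p$ that acts trivially on the formal group, and $\pi_0\TAF(K)$ remembers the number of elements fixed by this automorphism.
Commutativity survives because it can be checked on the fixed points of each finite $p$-subgroup, where it becomes a statement about the spherical Hecke algebra of the centralizer.
This passage to centralizers is taken from the work of Venkatesh \cite{Ve} and Gehrmann \cite{Ge} on derived Hecke algebras.

Finally, we treat topological modular forms, where the prime $2$ needs a separate argument.
We show that the classical formula for $T_mT_n$ holds on $\TMF[1/mn]$ for all $m$ and $n$ (see Corollary \ref{composition}).

\subsection*{Notations}
We fix a prime $p$, put $W=W(\Fbar)$ and write $\Sph_W$ for the $p$-complete spherical Witt vectors of $\Fbar$.

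Actions of finite groups on spectra and on $E_\infty$-rings are homotopy coherent, and $M^{h\Gamma}$ denotes the homotopy fixed points.
Equalities between maps of spectra are meant in the homotopy category.
A spectrum $M$ is $k$-connective if $\pi_tM=0$ for $t<k$, and $\tau_{\geq k}$ is the $k$-connective cover.
Actions of profinite groups on finite sets are continuous.
We write $|S|$ for the cardinality of a finite set $S$.

\section{Transfers and norms}
Let $R$ be an $E_\infty$-ring with an action of a finite group $\Gamma$.
For every subgroup $\Delta\subseteq\Gamma$ there are restriction and transfer maps
$$\Res^\Gamma_\Delta\colon R^{h\Gamma}\too R^{h\Delta},\qquad \Tr^\Gamma_\Delta\colon R^{h\Delta}\too R^{h\Gamma},$$
both linear over $R^{h\Gamma}$, and a multiplicative norm map $\Nm_\Delta^\Gamma\colon\pi_0R^{h\Delta}\to\pi_0R^{h\Gamma}$.
They make $\Delta\mapsto\pi_0R^{h\Delta}$ a Tambara functor (see \cite{Br} and \cite{HM}, Theorem 2.4).
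In particular, every finite $\Gamma$-set $S$ has a class $\cl{S}\in\pi_0R^{h\Gamma}$, which is additive in $S$ and satisfies
$$\cl{\Gamma/\Delta}=\Tr_\Delta^\Gamma(1).$$
We write $\overline{a}\in\pi_0R$ for the image of $a\in\pi_0R^{h\Delta}$.
The following properties are standard.
\begin{enumerate}[(a)]
\item The classes $\cl{S}$ are compatible with equivariant maps of $E_\infty$-rings and with restriction.
We have $\cl{S\times S'}=\cl{S}\cl{S'}$ and, for a finite $\Delta$-set $S$,
$$\Tr_\Delta^\Gamma\cl{S}=\cl{\Gamma\times_\Delta S},\qquad \Nm_\Delta^\Gamma\cl{S}=\cl{\Map_\Delta(\Gamma,S)}.$$
\item Let $M$ be an $R$-module with a compatible $\Gamma$-action.
For $a\in\pi_0R^{h\Delta}$ and $m\in\pi_\ast M^{h\Gamma}$ we have $\Tr_\Delta^\Gamma(a\cdot\Res_\Delta^\Gamma m)=\Tr_\Delta^\Gamma(a)\cdot m$.
\item The images of $\Tr_\Delta^\Gamma(a)$ and $\Nm_\Delta^\Gamma(a)$ in $\pi_0R$ are the sum respectively the product of the elements $\gamma\overline{a}$, $\gamma\in\Gamma/\Delta$.
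\item An element $a\in\pi_0R^{h\Gamma}$ is a unit if $\overline{a}$ is one, because multiplication by $a$ is then an equivariant self-equivalence of $R$.
\end{enumerate}

\begin{Lem}\label{marks}
Assume that $R$ is $p$-local.
Let $S$ and $S'$ be finite $\Gamma$-sets such that $|S^A|=|S'^A|$ for all $p$-subgroups $A\subseteq\Gamma$.
Then $\cl{S}=\cl{S'}$.
\end{Lem}
\begin{proof}
Let $P\subseteq\Gamma$ be a $p$-Sylow subgroup.
By Burnside's theorem $S$ and $S'$ are isomorphic as $P$-sets.
Hence, $\Gamma/P\times S$ and $\Gamma/P\times S'$ are isomorphic as $\Gamma$-sets.
The class $\cl{\Gamma/P}$ is a unit by (d).
\end{proof}

Given a maximal ideal $\mathfrak{m}\subseteq\pi_0R$, we write $D_\mathfrak{m}\subseteq\Gamma$ for its stabilizer and $I_\mathfrak{m}\subseteq D_\mathfrak{m}$ for the inertia group, i.e.~the kernel of the action on the residue field.
We choose a Sylow subgroup $P_\mathfrak{m}\subseteq I_\mathfrak{m}$ for the characteristic of the residue field, with $P_\mathfrak{m}=1$ in characteristic zero.
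For discrete rings the next lemma is a familiar fact of invariant theory.
The norm maps allow us to lift it to homotopy fixed points.

\begin{Lem}\label{inertia}
The images of the maps $\Tr_{P_\mathfrak{m}}^\Gamma$ add up to $\pi_0R^{h\Gamma}$.
Consequently, for every $R$-module $M$ with a compatible $\Gamma$-action the restriction map
$$\pi_\ast M^{h\Gamma}\too\prod_\mathfrak{m}\pi_\ast M^{hP_\mathfrak{m}}$$
is injective.
\end{Lem}
\begin{proof}
By (b) the sum $J$ of the images is an ideal, and the second claim follows from the first.
Let $\overline{J}\subseteq B\subseteq\pi_0R$ be the images of $J$ and of $\pi_0R^{h\Gamma}$.
By (d) we only have to show that $\overline{J}=B$.

First, $\pi_0R$ is integral over $B$.
Indeed, let $b\in\pi_0R$.
Up to sign, the coefficients of $\prod_{\gamma\in\Gamma}(X-\gamma b)$ are the sums of the products $\prod_{\gamma\in\Omega}\gamma b$ over all subsets $\Omega\subseteq\Gamma$ of a given size.
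Let $\Delta$ be the stabilizer of $\Omega$ under left translation and write $\Omega=\coprod_i\Delta\gamma_i$.
By (c) the contribution of the translates of $\Omega$ is the image of $\Tr_\Delta^\Gamma\Nm_1^\Delta(\prod_i\gamma_ib)$, so it lies in $B$.

Thus, every maximal ideal of $B$ lies below a maximal ideal $\mathfrak{m}$ of $\pi_0R$, and it remains to show that $\overline{J}\not\subseteq\mathfrak{m}$.
We drop the index $\mathfrak{m}$ from the notation.
By linear independence of automorphisms there is an element $c$ of the residue field with $\sum_{\gamma\in D/I}\gamma c\neq0$.
Choose $b\in\pi_0R$ that reduces to $c$ modulo $\mathfrak{m}$ and lies in all other conjugates of $\mathfrak{m}$.
By (c) the image of $\Tr_P^\Gamma\Nm_1^P(b)\in J$ in the residue field is
$$\sum_{\gamma\in D/P}\gamma\bigl(c^{|P|}\bigr)=[I:P]\cdot\Bigl(\sum_{\gamma\in D/I}\gamma c\Bigr)^{|P|}\neq0.\qedhere$$
\end{proof}

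\section{Topological automorphic forms}
By a \emph{Shimura datum of height $n$} we mean the initial data of \cite{BL}.
They consist of an imaginary quadratic field $F$ in which $p$ splits as $uu^c$, a central simple $F$-algebra $B$ of dimension $n^2$ that is split at $u$ and $u^c$, a positive involution of the second kind on $B$, a compatible maximal order, and a free $B$-module of rank one with a hermitian alternating form of signature $(1,n-1)$.
The associated group of similitudes $\GU$ is a $\Q$-form of $\GL_n\times\GG_m$.
We put $G=\GU(\A^{p,\infty})$.

For every compact open subgroup $K\subseteq G$ there is a Deligne--Mumford stack $\Sh(K)$ over $\Z_p$ that classifies polarized abelian schemes $\mathcal{A}$ with an action of the order and a level $K$ structure, up to prime-to-$p$ isogeny.
It carries a $p$-divisible group $\GG$ of dimension $1$ and height $n$ such that $\mathcal{A}[p^\infty]$ is the sum of $n$ copies of $\GG$ and $n$ copies of its dual.
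We use the following results from Chapters 6--8 and 10 of \cite{BL}.
The third one rests on a theorem of Lurie, for which see also \cite{Da2}.
\begin{itemize}
\item If $K'\subseteq K$ is a sufficiently small open normal subgroup, then $Y=\Sh(K')$ is a smooth quasi-projective $\Z_p$-scheme of relative dimension $n-1$, and $\Sh(K)=[Y/\Gamma]$ with $\Gamma=K/K'$.
\item For $y\in Y(\Fbar)$ the completed local ring of $Y_W$ at $y$ is the universal deformation ring of $\GG_y$.
\item There are compatible \'etale sheaves $\mathcal{E}$ of $E_\infty$-rings on the $p$-completions of the stacks $\Sh(K)$.
On an affine $U$ the ring $\mathcal{E}(U)$ is even and weakly periodic, $\pi_0\mathcal{E}(U)$ is the ring of functions on $U$, and the formal group of $\mathcal{E}(U)$ is the one of $\GG$.
The global sections $\TAF(K)$ satisfy $\TAF(K)=\TAF(K')^{h(K/K')}$ for every open normal subgroup $K'\subseteq K$.
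\end{itemize}

\begin{Exa}\label{elliptic}
The same statements hold with $n=2$ and $G=\GL_2(\A^{p,\infty})$ for the moduli stacks of elliptic curves $E$ with level structure, where $\GG=E[p^\infty]$.
The global sections are the $p$-completed spectra of topological modular forms with level structure.
Everything in Sections 2, 3, 4 and 6 applies to this tower as well.
\end{Exa}

Let $y\in Y(\Fbar)$.
Its stabilizer $\Gamma_y\subseteq\Gamma$ is the automorphism group of the corresponding point of $\Sh(K)$.
It is also the inertia group of the closed point below $y$.
We choose an affine neighbourhood $U$ and write $R_y$ for the completion of $(\mathcal{E}(U)\otimes\Sph_W)^\wedge_p$ at $y$.
This is an even periodic $E_\infty$-ring with an action of $\Gamma_y$ and an equivariant map $\TAF(K')\to R_y$.
The ring $\pi_0R_y$ is the universal deformation ring of $\GG_y$.

If $\GG_y$ is connected, then $R_y$ is the Lubin--Tate spectrum of height $n$ over $\Fbar$, and $\Gamma_y$ acts through the action of the Morava stabilizer group constructed in \cite{GH}.
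There are only finitely many such points $y$: they form a closed subset of the special fibre, which has dimension zero by Lubin--Tate theory.

\begin{Lem}\label{stabilizer}
The homomorphism $\Gamma_y\to\Aut(\GG_y)$ is injective.
If $n<p$ and $p$ divides $|\Gamma_y|$, then $n=p-1$, the group $\GG_y$ is connected and $p^2$ does not divide $|\Gamma_y|$.
\end{Lem}
\begin{proof}
An element of $\Gamma_y$ has finite order, so it preserves the polarization exactly.
If it acts trivially on $\GG_y$, it therefore acts trivially on the whole $p$-divisible group of the abelian variety and is the identity.

Let $h\geq1$ be the height of the connected part of $\GG_y$.
Then $\Aut(\GG_y)$ is contained in $D^\times\times\GL_{n-h}(\Q_p)$, where $D$ is a central division algebra of degree $h$ over $\Q_p$.
Suppose that $n<p$.
Since $n-h<p-1$, the second factor has no element of order $p$.
The first factor has one only if $p-1$ divides $h$, which forces $h=n=p-1$.
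A subgroup of $D^\times$ of order $p^2$ would be abelian, hence cyclic, and would generate a subfield of degree $p(p-1)>h$.
\end{proof}

\section{Hecke operators}
Let $K\subseteq G$ be a compact open subgroup and $S$ a finite $K$-set.
Choosing an open normal subgroup that acts trivially on $S$, we get a class $\cl{S}\in\pi_0\TAF(K)$, which does not depend on the choice.

\begin{Def}
We call $\TAF$ \emph{cohomological} if $\cl{S}=|S|$ for every compact open subgroup $K\subseteq G$ and every finite $K$-set $S$.
\end{Def}

The composite $\Tr_{K'}^K\Res_{K'}^K$ is multiplication by $\cl{K/K'}$.
So $\TAF$ is cohomological if and only if this composite always equals the index $[K:K']$.
This is the condition for the Mackey functor $\TAF$ to factor through the Hecke category (see \cite{BL}, Section 11.2).

We view the Hecke algebra $\mathcal{H}(G,K)$ as the ring of $G$-invariant functions $G/K\times G/K\to\Z$ that are supported on finitely many orbits.
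The characteristic functions $1_O$ of the orbits $O$ form a basis.
Their products are given by
$$(1_O\ast1_{O'})(x,z)=|S_{O,O'}(x,z)|,$$
where
$$S_{O,O'}(x,z)=\{y\in G/K\mid (x,y)\in O,\ (y,z)\in O'\}.$$
This is a finite set with an action of the stabilizer $G_{x,z}=G_x\cap G_z$.

Conjugation identifies $\TAF(G_x)$ with $\TAF(K)$ for every $x\in G/K$.
With these identifications the \emph{Hecke operator} of the orbit $O$ of $(x,z)$ is the endomorphism
$$T_O=\Tr_{G_{x,z}}^{G_x}\circ\Res_{G_{x,z}}^{G_z}$$
of $\TAF(K)$ (cf.~\cite{BL}, Definition 11.2.1).
The double coset formula gives
\[\label{product}\tag{\mbox{$\dagger$}}
T_O\circ T_{O'}=\sum_{(x,z)}\Tr_{G_{x,z}}^{G_x}\circ\,\cl{S_{O,O'}(x,z)}\circ\Res_{G_{x,z}}^{G_z},
\]
where $(x,z)$ runs through representatives of the $G$-orbits in $G/K\times G/K$, and the middle term is multiplication by an element of $\pi_0\TAF(G_{x,z})$.
Hence, if $\TAF$ is cohomological, then $1_O\mapsto T_O$ is a ring homomorphism.

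Let $x_0\in G/K$ be the base point.
From the definition and from \eqref{product} we get the identities
\begin{align}\label{unit}
\begin{split}
T_O(1)&=\cl{\{z\mid(x_0,z)\in O\}},\\
T_O(T_{O'}(1))&=\cl{\{(y,z)\mid(x_0,y)\in O,\ (y,z)\in O'\}}
\end{split}
\end{align}
in $\pi_0\TAF(K)$.

\section{Small height}
In this section we abbreviate $\tau=\tau_{\geq2p-2}$.

\begin{Lem}\label{HopkinsMiller}
Let $E$ be the Lubin--Tate spectrum of height $p-1$ over $\Fbar$ and $C$ a subgroup of order $p$ of the Morava stabilizer group.
Then $\pi_0(\tau E)^{hC}=0$.
\end{Lem}
\begin{proof}
The spectral sequence $\HH^s(C,\pi_tE)\Rightarrow\pi_{t-s}E^{hC}$ is $W$-linear.
For odd $p$ it was determined by Hopkins and Miller (see Section 2 of \cite{Na} or of \cite{HMS}, and extend scalars to $W$).
For $p=2$ it is the spectral sequence of real $K$-theory, with scalars extended to $W$.
We need the following part of the result.
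The groups with $s>0$ have dimension at most one over $\Fbar$.
There are a class $\beta\in\HH^2(C,\pi_{2p(p-1)}E)$ and an invertible class $\delta\in\HH^0(C,\pi_{2p}E)$ such that
\begin{itemize}
\item for $k>0$ the classes $\beta^k\delta^m$, $m\in\Z$, form a basis of $\HH^{2k}(C,\pi_\ast E)$,
\item if $p\nmid m$, then $\beta^k\delta^m$ supports a non-zero differential $d_{2p-1}$, and
\item if $p\mid m$ and $k>(p-1)^2$, then $\beta^k\delta^m$ is hit by a differential $d_{2(p-1)^2+1}$.
\end{itemize}

The $E_2$-term for $\tau E$ consists of the groups with $t\geq2p-2$.
Those that contribute to $\pi_0$ have $s=t$.
They vanish unless $t=2pj$ with $j\geq1$, and then they are spanned by $\beta^{pj}\delta^m$ with $m=j-p(p-1)j$.

Whether a class in $\HH^s(C,\pi_tE)$ is a permanent cycle depends only on $\tau_{\geq t}E$.
So for $p\nmid j$ our class is not a permanent cycle for $\tau E$.
Whether it is hit by a differential of length at most $r$ depends only on $\tau_{\geq t-r+1}E$.
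For $p\mid j$ and $r=2(p-1)^2+1$ we have
$$t-r+1\geq2p^2-2(p-1)^2=4p-2\geq2p-2,$$
so our class is a boundary for $\tau E$ as well.
Thus, the $E_\infty$-term vanishes in total degree $0$.
The groups with $s>0$ have finite length over $W$, so the spectral sequence converges strongly (see \cite{Bo}, Theorem 7.1).
\end{proof}

\begin{Thm}\label{small}
Assume that $n<p$.
Then $\TAF$ is cohomological.
In particular, for every compact open subgroup $K\subseteq G$ the map
$$\mathcal{H}(G,K)\too[\TAF(K),\TAF(K)],\quad 1_O\longmapsto T_O$$
is a ring homomorphism.
\end{Thm}
\begin{proof}
Let $S$ be a finite $K$-set.
We choose a sufficiently small open normal subgroup $K'\subseteq K$ that acts trivially on $S$ and put $\Gamma=K/K'$.
Let $\overline{Y}$ be the special fibre of $Y=\Sh(K')$ and $\Sigma\subseteq\overline{Y}$ the set of closed points whose inertia group has order divisible by $p$.
It is finite by Lemma \ref{stabilizer}.

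There is a cover of $\overline{Y}$ by $\Gamma$-stable affine open subsets $U_0,\ldots,U_{n-1}$ such that only $U_0$ meets $\Sigma$.
Indeed, the quotient $\overline{Y}/\Gamma$ is quasi-projective, and every finite subset of a quasi-projective scheme has an affine neighbourhood.
We take $U_0$ to contain $\Sigma$ and the generic points of $\overline{Y}$.
For $i\geq1$ we take $U_i\subseteq\overline{Y}\setminus\Sigma$ to contain the generic points of the complement of $U_0\cup\dots\cup U_{i-1}$.
The dimension of the complement drops at each step.

For a non-empty subset $J\subseteq\{0,\ldots,n-1\}$ let $R_J$ be the value of $\mathcal{E}$ on the affine formal open subscheme with underlying space $\bigcap_{i\in J}U_i$.
Then
$$\TAF(K)=\lim_JR_J^{h\Gamma}.$$
The element $\cl{S}-|S|$ comes from $\pi_0\Sph_{(p)}^{h\Gamma}$, where $\Gamma$ acts trivially on the $p$-local sphere.
There it maps to zero in $\HH^0(\Gamma,\Z_{(p)})$, so it lifts to the homotopy fixed points of $\tau_{\geq1}\Sph_{(p)}=\tau_{\geq2p-3}\Sph_{(p)}$.
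Since $R_J$ is even, we have $\tau_{\geq2p-3}R_J=\tau R_J$.
Therefore, $\cl{S}-|S|$ lies in the image of $\pi_0L\to\pi_0\TAF(K)$, where
$$L=\lim_J\,(\tau R_J)^{h\Gamma}.$$
We show that $\pi_0L=0$.

Let $J\neq\{0\}$.
Every maximal ideal of $\pi_0R_J$ contains $p$, and its inertia group has order prime to $p$.
By Lemma \ref{inertia} there is an element $a\in\pi_0R_J$ with $\sum_{\gamma\in\Gamma}\gamma a=1$.
It follows that $\HH^s(\Gamma,\pi_tR_J)=0$ for $s>0$, and hence $(\tau R_J)^{h\Gamma}$ is $(2p-2)$-connective.

The fibre of the projection $L\to(\tau R_{\{0\}})^{h\Gamma}$ has a finite filtration with graded pieces $\Omega^{|J|-1}(\tau R_J)^{h\Gamma}$, $J\neq\{0\}$.
As $|J|-1\leq n-1\leq p-2$, this fibre is $p$-connective.
So $\pi_0L$ injects into $\pi_0(\tau R_{\{0\}})^{h\Gamma}$, and the following lemma finishes the proof.
\end{proof}

\begin{Lem}
We have $\pi_0(\tau R_{\{0\}})^{h\Gamma}=0$.
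\end{Lem}
\begin{proof}
Put $R=(R_{\{0\}}\otimes\Sph_W)^\wedge_p$ and $A=\pi_0R$.
The unit $\Sph^\wedge_p\to\Sph_W$ has a retraction as a map of spectra.
Hence, $\tau R_{\{0\}}$ is an equivariant retract of $\tau R$, and we may replace $R_{\{0\}}$ by $R$.
The maximal ideals of $A$ correspond to the points of $U_0(\Fbar)$.
We apply Lemma \ref{inertia} to the ring $\tau_{\geq0}R$ and the module $\tau R$.
Since $\pi_0\tau R=0$, Lemma \ref{stabilizer} leaves us with the following claim: if $n=p-1$ and $C\subseteq\Gamma$ has order $p$, then $\pi_0(\tau R)^{hC}=0$.

Let $\mathfrak{t}\subseteq A^C$ be the image of the trace map of $C$.
It contains $p$, and a point $y\in U_0(\Fbar)$ lies in the zero set of $\mathfrak{t}$ if and only if it is fixed by $C$.
By Lemma \ref{stabilizer} there are finitely many fixed points $y$, and each $R_y$ is a Lubin--Tate spectrum on which $C$ acts through a subgroup of order $p$ of the stabilizer group.
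Let $\widehat{R}$ be the product of these rings $R_y$.
Then $\pi_t\widehat{R}$ is the $\mathfrak{t}$-adic completion of $\pi_tR$.

As $A$ is topologically of finite type over $W$, the ring $A^C$ is noetherian and each $\pi_tR$ is a finite $A^C$-module.
Thus, $\mathfrak{t}$-adic completion commutes with the cohomology of $C$.
The ideal $\mathfrak{t}$ annihilates $\HH^s(C,\pi_tR)$ for $s>0$.
Therefore, the map
$$\HH^s(C,\pi_tR)\too\HH^s(C,\pi_t\widehat{R})$$
is an isomorphism for $s>0$, and the fibre of the map of cochain complexes has cohomology only in degrees $0$ and $1$.
Using the Postnikov towers we see that the fibre of $(\tau R)^{hC}\to(\tau\widehat{R})^{hC}$ is $(2p-3)$-connective.
Since $2p-3\geq1$, this map is injective on $\pi_0$.
But $\pi_0(\tau\widehat{R})^{hC}=0$ by Lemma \ref{HopkinsMiller}.
\end{proof}

\section{Large height}
We keep the notation $Y=\Sh(K')$ and $\Gamma=K/K'$.
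The obstruction to the Hecke relations is visible at a single ordinary point.

\begin{Pro}\label{ordinary}
Let $y\in Y(\Fbar)$ be a point such that the connected part of $\GG_y$ is $\mu_{p^\infty}$, and let $C\subseteq\Gamma_y$ be a subgroup of order $p$ that acts trivially on the connected part.
Then the element $e=\cl{C}-p$ has infinite order in $\pi_0R_y^{hC}$.
\end{Pro}
\begin{proof}
We write $\GG_y=\mu_{p^\infty}\times(M\otimes\Q_p/\Z_p)$, where $M$ is a free $\Z_p$-module of rank $n-1$ with a linear action of $C$.
The deformation space of $\GG_y$ is $\Hom(M,\widehat{\GG}_m)$, functorially in $M$, and the connected part of the universal deformation is canonically $\mu_{p^\infty}$ (see \cite{Ka}, Section 2).
Hence, for all $k$ there is an isomorphism of $C$-modules
$$\pi_{2k}R_y\cong W[[M]]=\varprojlim_iW[M/p^iM].$$
Each $W[M/p^iM]$ is a permutation module, so its cohomology vanishes in odd degrees.
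The transition maps are surjective, and the cohomology groups are finitely generated modules over the complete local ring $W$, so there are no $\varprojlim^1$-terms.
We conclude that $\HH^s(C,\pi_tR_y)=0$ unless both $s$ and $t$ are even.
Thus, the homotopy fixed point spectral sequence degenerates, and $R'=R_y^{hC}$ is even.

In particular, $R'$ has a complex orientation, which we may choose to be $p$-typical.
Let $x\in R'^{\,2}(BC)$ be the Euler class of a faithful character of $C$.
By Quillen's formula (see \cite{Qu}, Proposition 4.2) the transfer of $1$ in $R'^{\,0}(BC)$ is
$$\frac{[p](x)}{x}=p+vx^{p-1}+\dots$$
with $v\in\pi_{2p-2}R'$, where the omitted terms are divisible by $x^p$.
The image $\overline{v}$ of $v$ in $\pi_\ast R_y$ is a unit, because $\pi_0R_y$ is local and the formal group has height one at the closed point.

The map $R'\to R_y$ is equivariant for the trivial action on $R'$.
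Passing to homotopy fixed points we see that $e$ is detected by
$$\overline{v}\cdot b^{p-1}\in\HH^{2p-2}(C,\pi_{2p-2}R_y),$$
where $b\in\HH^2(C,\pi_0R_y)$ is the image of a generator of $\HH^2(C,\Z)$.
The augmentation $W[[M]]\to W$ is equivariant and shows that $b$ is not nilpotent.
As the spectral sequence is multiplicative and degenerates, $e$ is not nilpotent either.

Finally, $\cl{C}^2=p\cl{C}$ implies $e^2=-pe$.
Hence, $(-p)^ke=e^{k+1}\neq0$ for all $k\geq0$.
Since $R'$ is $p$-local, the claim follows.
\end{proof}

Suppose that $B=M_n(F)$.
By Morita equivalence, $\GU$ is the group of similitudes of a hermitian $F$-vector space $V$ of signature $(1,n-1)$.
The stack $\Sh(K)$ then classifies polarized abelian schemes $\mathcal{A}$ of dimension $n$ with an action of $\mathcal{O}_{F,(p)}$ and a level structure, and $\GG=\mathcal{A}[u^\infty]$.

Let $\Lambda\subseteq V$ be an $\mathcal{O}_F$-lattice and $K_\Lambda\subseteq G$ the stabilizer of its completion away from $p$.
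Let $\ell\neq p$ be a prime that splits in $F$ and at which $\Lambda$ is self-dual.
Then $\GU(\Q_\ell)=\GL_n(\Q_\ell)\times\Q_\ell^\times$, and the component of $K_\Lambda$ at $\ell$ is $\GL_n(\Z_\ell)\times\Z_\ell^\times$.
We identify $\GL_n(\Q_\ell)/\GL_n(\Z_\ell)$ with the set of lattices in $\Q_\ell^n$.
The pairs of lattices $L\supseteq L'$ with quotient $\Z/\ell$, $\Z/\ell^2$ respectively $(\Z/\ell)^2$ define Hecke operators $T_\ell$, $T_{\ell^2}$ and $T_{\ell,\ell}$.
The element of the Hecke algebra that corresponds to the expression
$$\Theta_\ell=T_\ell\circ T_\ell-T_{\ell^2}-(\ell+1)\,T_{\ell,\ell}$$
is zero.

\begin{Thm}\label{large}
Assume that $n\geq p$ and $B=M_n(F)$.
There exists a lattice $\Lambda\subseteq V$ with the following property: for every prime $\ell\equiv1\bmod p$ that splits in $F$ and at which $\Lambda$ is self-dual, the element $\Theta_\ell(1)\in\pi_0\TAF(K_\Lambda)$ has infinite order.

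In particular, the Hecke operators do not define an action of $\mathcal{H}(G,K_\Lambda)$ on $\TAF(K_\Lambda)$, or even on $\pi_0\TAF(K_\Lambda)\otimes\Q$, and $\TAF$ is not cohomological.
\end{Thm}
\begin{proof}
We start by constructing an isometry of order $p$.
Let $\Phi_p$ be the cyclotomic polynomial and put $V_2=F[X]/(\Phi_p)\oplus F^{n-p}$.
This space has dimension $n-1$, and multiplication by $X$ on the first summand defines an automorphism $g$ of order $p$.
By averaging we find a negative definite hermitian form on $V_2$ that is invariant under $g$.
Let $V_1$ be the hermitian line for which $V_1\oplus V_2$ and $V$ have the same determinant.
Comparing signs shows that $V_1$ is positive definite.
Hermitian spaces over $F$ are classified by their signature and determinant, so we may identify $V=V_1\oplus V_2$.
We let $g$ act trivially on $V_1$.

We choose a $g$-stable lattice $\Lambda=\Lambda_1\oplus\Lambda_2$, $\Lambda_i\subseteq V_i$, that is self-dual at $p$.
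This is possible because $p$ splits: we start with any $g$-stable lattice of this shape and replace its component at $u^c$ by the dual of its component at $u$.
We put $K=K_\Lambda$, so that $g\in K$.

Next, we construct a fixed point of $g$.
Give $V_1\otimes\mathbb{R}$ and $V_2\otimes\mathbb{R}$ the complex structures coming from opposite embeddings of $F$, as prescribed by the signature.
Then $(V\otimes\mathbb{R})/\Lambda$ is a polarized abelian variety $\mathcal{A}=\mathcal{A}_1\times\mathcal{A}_2$ with an action of $\mathcal{O}_F$, a tautological level structure and the automorphism $g$.
It is isogenous to a product of elliptic curves with complex multiplication by $F$.
Therefore, it is defined over $\overline{\Q}$ and has good reduction at a place above $u$.
For every sufficiently small open normal subgroup $K'\subseteq K$ the reduction is a point $y\in\Sh(K')(\Fbar)$ that is fixed by $g$.
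The reduction of $\mathcal{A}_1[u^\infty]$ has height one and dimension one, and the reduction of $\mathcal{A}_2[u^\infty]$ has dimension zero.
So the connected part of $\GG_y$ is $\mu_{p^\infty}$, and $g$ acts trivially on it.
Thus, Proposition \ref{ordinary} applies to the group $C$ generated by $g$.

Now let $\ell$ be as in the statement and put $L=\Z_\ell^n$.
Let $S_1$ be the set of chains $L\supseteq L'\supseteq L''$ in which both steps have index $\ell$.
Let $S_2$ and $S_3$ be the sets of lattices $L''\subseteq L$ with quotient $\Z/\ell^2$ respectively $(\Z/\ell)^2$.
By \eqref{unit} we have $\Theta_\ell(1)=\cl{S}$ for the virtual $K$-set
$$S=S_1-S_2-(\ell+1)S_3,$$
which has cardinality zero.
If $L/L''$ is cyclic, the lattice $L'$ is determined by $L''$.
Hence, the number of fixed points of $g$ is
$$|S^g|=\sum_{L''\in S_3^g}\bigl(|\mathbb{P}(L/L'')^g|-(\ell+1)\bigr),$$
where $\mathbb{P}$ denotes the set of lines.
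No summand is positive.
Since $\ell\equiv1\bmod p$, the action of $g$ on $L$ is diagonalizable.
It has the eigenvalue $1$ and a primitive $p$-th root of unity as an eigenvalue, and these are distinct modulo $\ell$.
So at least one summand equals $2-(\ell+1)$, and $|S^g|<0$.

It follows that the restriction of $S$ to $C$ is $a\cdot(C-p)$ for some integer $a\neq0$.
We choose $K'$ so that it acts trivially on $S_1$, $S_2$ and $S_3$.
Then the ring homomorphism $\pi_0\TAF(K)\to\pi_0R_y^{hC}$ sends $\Theta_\ell(1)$ to $a\cdot e$, which has infinite order.

All but finitely many primes that split completely in $F(\zeta_p)$ satisfy the conditions on $\ell$.
This proves the last assertion.
\end{proof}

Theorems \ref{small} and \ref{large} combine to:
\begin{Cor}
The following statements are equivalent:
\begin{itemize}
\item $\TAF$ factors through the Hecke category for every Shimura datum of height $n$,
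\item the Hecke operators define an action of $\mathcal{H}(G,K)$ on $\TAF(K)$ for every Shimura datum of height $n$ and every level $K$,
\item $n<p$.
\end{itemize}
\end{Cor}

\section{Commutativity}
We return to an arbitrary Shimura datum.
Let $\ell\neq p$ be a prime at which $K$ is hyperspecial.
This means that $K=K_\ell\times K^\ell$ with $K_\ell=\underline{G}(\Z_\ell)$ for a reductive model $\underline{G}$ of $\GU$ over $\Z_\ell$.
We put $G_\ell=\underline{G}(\Q_\ell)$.
A \emph{Hecke operator at $\ell$} is one that is attached to the orbit of a pair of elements of $G_\ell/K_\ell\subseteq G/K$.

For certain subgroups of a split torus, statements of the following kind appear in Section 3 of \cite{Ve} and in Section 4 of \cite{Ge}, where Gelfand's trick is applied inside the centralizer.
We have to allow non-abelian subgroups.

\begin{Lem}\label{centralizer}
Let $A\subseteq K_\ell$ be a finite subgroup of order prime to $\ell$.
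Its centralizer $\underline{Z}\subseteq\underline{G}$ is a connected reductive group scheme over $\Z_\ell$, and
$$(G_\ell/K_\ell)^A=\underline{Z}(\Q_\ell)/\underline{Z}(\Z_\ell).$$
\end{Lem}
\begin{proof}
Let $\mathcal{O}$ be the ring of integers of a sufficiently large finite unramified extension of $\Q_\ell$.
Then $\underline{G}_\mathcal{O}\cong\GL_n\times\GG_m$, and the group ring $\mathcal{O}[A]$ is a product of matrix algebras over $\mathcal{O}$.
Therefore, $\underline{Z}_\mathcal{O}$ is a product of general linear groups, which proves the first claim.

Let $gK_\ell$ be fixed by $A$, i.e.~$g^{-1}Ag\subseteq K_\ell$.
Let $\underline{X}\subseteq\underline{G}$ be the closed subscheme of all $k$ with $k^{-1}ak=g^{-1}ag$ for every $a\in A$.
Two $\mathcal{O}[A]$-lattices that become isomorphic after inverting $\ell$ are isomorphic.
Hence, $\underline{X}(\mathcal{O})$ is non-empty and $\underline{X}$ is a torsor under $\underline{Z}$.
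By Lang's theorem and Hensel's lemma it has a point $k\in\underline{X}(\Z_\ell)$.
The element $gk^{-1}$ lies in $\underline{Z}(\Q_\ell)$ and represents $gK_\ell$.
The other inclusion is clear.
\end{proof}

\begin{Thm}\label{commute}
Assume that $K$ is hyperspecial at $\ell$.
Then any two Hecke operators at $\ell$ commute as endomorphisms of $\TAF(K)$.
\end{Thm}
\begin{proof}
Let $O$ and $O'$ be the corresponding orbits.
By \eqref{product} it suffices to prove that
$$\cl{S_{O,O'}(x_0,z)}=\cl{S_{O',O}(x_0,z)}$$
in $\pi_0\TAF(G_{x_0,z})$ for all $z\in G_\ell/K_\ell$.
We have $G_{x_0,z}=H\times K^\ell$ with an open subgroup $H\subseteq K_\ell$.
Both sets are contained in $G_\ell/K_\ell$, and $K^\ell$ acts trivially on them.
We choose an open normal pro-$\ell$ subgroup $H'\subseteq H$ that acts trivially as well.
By the Schur--Zassenhaus theorem every $p$-subgroup of $H/H'$ lifts to a finite $p$-subgroup $A\subseteq H$.
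So by Lemma \ref{marks} we have to show that
\begin{align}\label{fixed}
|S_{O,O'}(x_0,z)^A|=|S_{O',O}(x_0,z)^A|
\end{align}
for every such $A$.

Let $\underline{Z}$ be the centralizer of $A$, and let $f$ and $f'$ be the restrictions of $1_O$ and $1_{O'}$ to pairs of elements of $(G_\ell/K_\ell)^A$.
By Lemma \ref{centralizer} they belong to the spherical Hecke algebra $\mathcal{H}(\underline{Z}(\Q_\ell),\underline{Z}(\Z_\ell))$.
The two sides of \eqref{fixed} are $(f\ast f')(x_0,z)$ and $(f'\ast f)(x_0,z)$.
They agree because the spherical Hecke algebra of a connected unramified group is commutative.
For products of general linear groups this is Gelfand's trick, and in general it follows from the Satake isomorphism (see \cite{Ca}, Section 4.2).
\end{proof}

\begin{Rem}
For two Hecke operators at different primes of hyperspecial level the sets $S_{O,O'}(x,z)$ and $S_{O',O}(x,z)$ are both empty or both have one element.
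So these operators commute by \eqref{product}.
Thus, the Hecke operators at all primes of hyperspecial level generate a commutative ring of stable operations on $\TAF(K)$.
In the situation of Theorem \ref{large} its generators do not satisfy the classical relations.
\end{Rem}

\section{The case of elliptic curves}
In this section we work integrally.
For $N\geq3$ let $Y(N)$ be the affine scheme over $\Z[1/N]$ that classifies elliptic curves with a full level $N$ structure.
The $E_\infty$-ring $\TMF(N)$ is even and weakly periodic, its $\pi_0$ is the ring of functions on $Y(N)$, and it carries an action of $\GL_2(\Z/N)$.
For a subgroup $\Gamma\subseteq\GL_2(\Z/N)$ the ring $\TMF(N)^{h\Gamma}$ is the value of the Goerss--Hopkins--Miller sheaf on $[Y(N)/\Gamma]$.

Theorem \ref{small} takes care of the odd primes.
At the prime $2$ we use norms to propagate a single relation from the group $\{\pm1\}$ to larger groups.

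\begin{Lem}\label{norms}
Let $N$ be divisible by $3$, let $P\subseteq\GL_2(\Z/N)$ be a subgroup containing $-1$ and let $S$ be a finite $P$-set.
Then $\cl{S}=|S|$ holds in $\pi_0\TMF(N)^{hP}$ in each of the following cases:
\begin{itemize}
\item $P$ is cyclic of order $2$ or $4$,
\item $P$ is a quaternion group $Q_8$, and its three transitive sets of size two occur in $S$ with the same multiplicity.
\end{itemize}
\end{Lem}
\begin{proof}
Put $Z=\{\pm1\}$.
Hill and Meier show in \cite{HM} that the $Z$-spectrum $\tmf_1(3)$ is strongly even.
In particular, its zeroth homotopy Mackey functor is the constant one with value $\Z[1/3]$, in which the transfer of $1$ is $2$.
There is an equivariant ring map $\tmf_1(3)\to\TMF(N)$.
Hence, $\cl{Z}=2$ in $\pi_0\TMF(N)^{hZ}$.

Let $P$ be cyclic of order $4$ and put $t=\cl{P/Z}$.
We apply the transfer and the norm to the identity $\cl{Z}=2$.
The $P$-set $\Map_Z(P,Z)$ is a free orbit.
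The coinduction of the trivial $Z$-set with two elements consists of two fixed points and one copy of $P/Z$.
We get
$$\cl{P}=2t\qquad\mbox{and}\qquad\cl{P}=2+t.$$
Thus, $t=2$ and $\cl{P}=4$.

Let $P$ be a quaternion group with cyclic subgroups $P_1$, $P_2$, $P_3$ of order $4$, and put $t_i=\cl{P/P_i}$.
We have just seen that $\cl{P_i/Z}=2$.
For $\{i,j,k\}=\{1,2,3\}$ the set $\Map_{P_i}(P,P_i/Z)$ has four elements, two with stabilizer $P_j$ and two with stabilizer $P_k$.
So applying the norm gives
$$t_j+t_k=2+t_i.$$
The sum of these three equations is $t_1+t_2+t_3=6$, and substituting back gives $2t_i=4$.
Applying the transfer from $P_1$ gives $\cl{P/Z}=2t_1=4$ and $\cl{P}=4t_1=8$.
The claim follows.
\end{proof}

\begin{Rem}
After $K(2)$-localization the cyclic case also follows from the Real orientations of Hahn and Shi \cite{HS} and the results of Hill, Hopkins and Ravenel \cite{HHR} on norms of Real bordism.
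The special case $\Gamma=\GL_2(\F_3)$, $S=\mathbb{P}^1(\F_3)$ of the next proposition is Proposition 3.5 of \cite{MR}.
\end{Rem}

\begin{Pro}\label{degree}
Let $\Gamma\subseteq\GL_2(\Z/N)$ be a subgroup such that no geometric point of $[Y(N)/\Gamma]$ has automorphism group isomorphic to $Q_8$.
Then $\cl{S}=|S|$ in $\pi_0\TMF(N)^{h\Gamma}$ for every finite $\Gamma$-set $S$.
\end{Pro}
\begin{proof}
Put $R=\TMF(N)$.
The groups $\pi_{2k}R$ are torsion-free and inject into the product of their $p$-completions, with uniquely divisible cokernel.
Hence, the fibre of $R\to\prod_{p\nmid N}R^\wedge_p$ is rational with homotopy in odd degrees, and the same is true for its homotopy fixed points.
So we may check the identity in $\pi_0(R^\wedge_p)^{h\Gamma}$ for each prime $p\nmid N$.
For odd $p$ it holds by Theorem \ref{small}, applied to Example \ref{elliptic}.

Let $p=2$.
Replacing $N$ by $3N$ and $\Gamma$ by its preimage does not change $(R^\wedge_2)^{h\Gamma}$, so we may assume that $3$ divides $N$.
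By Lemma \ref{inertia} we may restrict to a $2$-Sylow subgroup $P$ of the automorphism group $I\subseteq\Gamma$ of a geometric point in characteristic $2$.
The automorphism group of an elliptic curve in characteristic $2$ is $\{\pm1\}$ or $\SL_2(\F_3)$, and $I$ is a subgroup of it.
If $P$ is trivial, there is nothing to prove.
Otherwise it contains $-1$, and it is cyclic of order at most $4$ or a quaternion group.
In the latter case $I\cong\SL_2(\F_3)$ by assumption.
The three subgroups of index two in $P$ are then conjugate in $I$, so the corresponding orbits occur in $S$ with the same multiplicity.
In all cases Lemma \ref{norms} applies.
\end{proof}

We recall the operators of \cite{Da}.
By Theorem A of \textit{loc.~cit.}~the Goerss--Hopkins--Miller sheaf extends to a functor on spans.
It has pullbacks along isogenies of invertible degree, and transfers along finite \'etale maps.
The transfers arise by descent from the fold maps of split covers, so they agree with those of Section 1.
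Let $\mathcal{M}_n$ be the stack over $\Z[1/n]$ of elliptic curves $E$ with a subgroup $H$ of order $n$.
The operator $T_n$ on $\TMF[1/n]$ is pullback along the isogeny $E\to E/H$ over $\mathcal{M}_n$, followed by the transfer along $(E,H)\mapsto E$.
On modular forms it induces $n$ times the classical Hecke operator.
The Adams operation $\psi^d$ is pullback along multiplication by $d$.

\begin{Cor}\label{composition}
For all positive integers $m$ and $n$ the identity
$$T_n\circ T_m=\sum_{d\mid\gcd(m,n)}d\cdot\psi^d\circ T_{mn/d^2}$$
holds on $\TMF[1/mn]$.
In particular, $T_m$ and $T_n$ commute.
\end{Cor}
\begin{proof}
We may assume that $mn>1$.
We put $N=(mn)^2$ and work over $\Z[1/N]$.
The stack $\mathcal{M}_{mn}$ is the disjoint union of the substacks $\mathcal{M}^{(k)}$, $k^2\mid mn$, on which $H$ is locally isomorphic to $\Z/k\times\Z/(mn/k)$.
We write $T^{(k)}$ for the contribution of $\mathcal{M}^{(k)}$ to $T_{mn}$.
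By the theory of elementary divisors $\mathcal{M}^{(k)}=[Y(N)/\Gamma_k]$, where $\Gamma_k$ is the stabilizer of a subgroup $H_k\subseteq(\Z/N)^2$ of this type.

No point of $\mathcal{M}^{(k)}$ has automorphism group $Q_8$.
If $k^2=mn$, then $H=E[k]$, and no elliptic curve has $Q_8$ as its full automorphism group.
Otherwise the automorphisms preserve the non-zero cyclic group $kH$, and hence a subgroup of prime order $\ell\mid mn$.
A quaternion group of automorphisms exists only in characteristic $2$, where $\ell$ is odd.
Its commutator $-1$ would act trivially on this subgroup, which is absurd.

The composite $T_n\circ T_m$ is attached to the stack of flags $H'\subseteq H\subseteq E$, where $H'$ has order $n$ and $H$ has order $mn$, with the isogeny $E\to E/H$.
Over $\mathcal{M}^{(k)}$ this stack is the finite \'etale cover given by the $\Gamma_k$-set $S_k$ of subgroups of order $n$ of $H_k$.
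By Proposition \ref{degree} pullback to this cover followed by the transfer is multiplication by $|S_k|$.
Therefore, we have
$$T_n\circ T_m=\sum_k|S_k|\cdot T^{(k)}.$$
The composite $\psi^d\circ T_{mn/d^2}$ is attached to the stack of subgroups of order $mn$ that contain $E[d]$.
So it is the sum of the $T^{(k)}$ with $d\mid k$.
It remains to note that
$$|S_k|=\sum_{d\mid\gcd(m,n,k)}d,$$
which is the classical multiplication formula in the Hecke ring of $\GL_2$ (see \cite{Sh}, Theorem 3.24).
\end{proof}

\end{document}
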